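\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\parskip=\smallskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\nn}{\mathfrak n}
\newcommand{\Sw}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Four terms in the normal direction]{Invariant metrics in the normal direction: four terms and no more}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Carath\'eodory and Kobayashi metrics of a strictly pseudoconvex domain have a four-term expansion along the normal at every boundary point of class $C^4$. The first two terms were known from work of Wold. We also show that the expansion stops there: on smooth strictly pseudoconvex domains no better bound for the remainder holds.
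\end{abstract}

\maketitle

\section{Introduction}

We begin with the results; definitions and further background follow in Section 2. For a domain $\Omega\subset\C^n$ which is $C^2$-smooth near $p\in b\Omega$, let $\eta_p$ be the outer unit normal and let $L_p=p+\C\eta_p$. Let $\kappa_p$ be the curvature at $p$ of the plane curve $b\Omega\cap L_p$, so that $\kappa_p=1$ for the unit ball. Wold \cite[Theorem 1.1]{Wo} proved that the Carath\'eodory and Kobayashi metrics satisfy
\begin{equation}\label{wold}
F_\Omega(p-\delta\eta_p,\eta_p)=\frac1{2\delta}+\frac{\kappa_p}4+O(\delta)
\end{equation}
if $\overline\Omega$ is a Stein compact and $p$ is strictly pseudoconvex and of class $C^4$. We obtain two more terms with the same smoothness.

\begin{theorem}\label{main}
Let $p$ be a strictly pseudoconvex boundary point of class $C^4$ of a bounded domain $\Omega\subset\C^n$ whose closure is a Stein compact. Suppose that either
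\begin{itemize}
\item[(a)] $F$ is the Carath\'eodory metric, or
\item[(b)] $F$ is the Kobayashi metric, and $\Omega=\{\rho<0\}$ for a Lipschitz plurisubharmonic function $\rho$ on a neighbourhood of $\overline\Omega$.
\end{itemize}
Then there are real numbers $a_F,b_F$ such that
\begin{equation}\label{four}
F_\Omega(p-\delta\eta_p,\eta_p)=\frac1{2\delta}+\frac{\kappa_p}4+a_F\delta+b_F\delta^2+o(\delta^2).
\end{equation}
In particular \eqref{four} holds for both metrics if $\Omega$ is strictly pseudoconvex.
\end{theorem}

The leading term is due to Graham \cite{Gr}, and its error was estimated by Ma \cite{Ma} and Fu \cite{Fu}. As far as we know, \eqref{wold} was the most precise result in this setting. The next theorem shows that \eqref{four} cannot be continued, however smooth the boundary is.

\begin{theorem}\label{sharp}
Let $n\ge2$, and let $\omega(\delta)>0$ tend to zero with $\delta$. There are a bounded strictly pseudoconvex domain $\Omega\subset\C^n$ of class $C^\infty$ and a point $p\in b\Omega$ such that every invariant metric satisfies
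\[
F_\Omega(p-\delta\eta_p,\eta_p)=\frac1{2\delta}+\frac14+\frac\delta8+\frac{17}{16}\delta^2-\mathcal R_F(\delta),
\]
where $\mathcal R_F(\delta)=o(\delta^2)$, but $\mathcal R_F(\delta)\ge\delta^2\omega(\delta)$ for all small $\delta$. If $\omega(\delta)=\delta^\alpha$ with $\alpha>0$, the defining function can be chosen to be a polynomial.
\end{theorem}

Part (b) of Theorem \ref{main} has a global assumption which is absent from \cite{Wo}. Some such assumption is needed already for the third term.

\begin{theorem}\label{wall}
There is a domain $\Omega\subset\C^2$ satisfying the hypotheses of \eqref{wold} at a point $p$, for which the Kobayashi metric is not of the form $\frac1{2\delta}+\frac{\kappa_p}4+a\delta+o(\delta)$ for any $a$.
\end{theorem}

\begin{remark}
On a strictly pseudoconvex domain of class $C^4$, Theorem \ref{main} gives $K_\Omega/C_\Omega=1+a\delta^2+b\delta^3+o(\delta^3)$ in the normal direction. The new coefficients are global and depend on the metric: by \cite[Theorem 1.5]{Wo} we have $a>0$ for multiply connected plane domains. We prove their existence but give no closed formula for them. We also do not know whether pseudoconvexity of $\Omega$ suffices in (b).
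\end{remark}

\section{Definitions}

Let $\HH=\{\re\zeta>0\}$, with Poincar\'e metric $1/(2\re\zeta)$. The Carath\'eodory and Kobayashi metrics are
\begin{align*}
C_\Omega(\xi,X)&=\sup\{|df_\xi X|/(2\re f(\xi)):\ f:\Omega\to\HH\},\\
K_\Omega(\xi,X)&=\inf\{|c|/(2\re\zeta):\ \varphi:\HH\to\Omega,\ \varphi(\zeta)=\xi,\ c\varphi'(\zeta)=X\},
\end{align*}
where $f$ and $\varphi$ are holomorphic. An \emph{invariant metric} is a family $F_\Omega$ which is contracted by holomorphic maps and is the Poincar\'e metric on $\HH$. It satisfies $C_\Omega\le F_\Omega\le K_\Omega$.

On convex domains $C_\Omega=K_\Omega$ by Lempert's theorem \cite{Le}. On strictly pseudoconvex domains Nikolov \cite{Ni} proved $K_\Omega/C_\Omega=1+O(\delta^2)$ in all directions, and for sufficiently smooth boundaries the two metrics agree near the boundary in almost tangential directions, see \cite{BFW}. Less regular boundaries are treated in \cite{NT}, and the curvature term in the plane is in \cite{NTA}.

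Lempert's theory of extremal discs is not available in our setting. Instead we move an almost extremal disc or function from one point of the normal to another and compute the cost. This shows that the normalised error in \eqref{wold} is almost convex, and hence differentiable at $\delta=0$.

We write $A\lesssim B$ if $A\le CB$ with $C$ independent of the small parameters and of the competing map. The letters $C$ and $c$ denote large and small constants of this kind.

\section{Estimates in one variable}

From now on $x>0$ is small, $x/2\le x'\le2x$, and
\[
\Delta=|\zeta+x|,\qquad\Delta'=|\zeta+x'|,\qquad m=\frac{\zeta^2-x'^2}{\zeta^2-x^2}.
\]
Under an integral sign $\zeta=iy$, unless $\zeta$ is a free variable. On the imaginary axis $m=\Delta'^2/\Delta^2$ and $|m-1|\lesssim x^2/\Delta^2$. For a function $A$ holomorphic near $x$, and for a real measure or function $\nu$, put
\[
\nn_x(A)=\frac{\re A(x)}x,\quad\ell_x(A)=\re\frac{A(x)-xA'(x)}{2x^3},\quad
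\Sw[\nu](\zeta)=\frac1\pi\int\frac{d\nu(y)}{\zeta-iy}.
\]
Let $\mathcal P$ be the space of polynomials of degree at most three which are imaginary on $i\mathbb R$. For $P\in\mathcal P$, the number $-\ell_x(P)$ is the coefficient of $\zeta^3$.

If $A$ is bounded on $\HH$ or maps $\HH$ to $\HH$, then $\re A$ is the sum of $\alpha\re\zeta$, $\alpha\ge0$, and the Poisson integral of a measure $\nu$. Hence
\begin{equation}\label{ell}
\nn_x(A)=\alpha+\frac1\pi\int\frac{d\nu}{\Delta^2},\qquad\ell_x(A)=\frac1\pi\int\frac{d\nu}{\Delta^4}.
\end{equation}
The identity $\frac1{\zeta-iy}=\frac{\zeta+iy}{x^2+y^2}+\frac{x^2-\zeta^2}{(x^2+y^2)(\zeta-iy)}$ gives
\begin{align}
A(\zeta)&=i\im A(x)+\nn_x(A)\zeta+(x^2-\zeta^2)\Sw[\Delta^{-2}\nu],\label{rep1}\\
\Sw[\Delta^{-2}\nu]&=\frac1\pi\int\frac{\zeta+iy}{(x^2+y^2)^2}\,d\nu+(x^2-\zeta^2)\Sw[\Delta^{-4}\nu].\label{rep2}
\end{align}
If $A:\HH\to\HH$ fixes $x$, then \eqref{rep1} and the Cauchy--Schwarz inequality give
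\begin{equation}\label{cs}
|A(\zeta)-\zeta|^2\le\Delta^4\,\ell_x(A)\,\re A(\zeta)/\re\zeta .
\end{equation}

On $H^2(\HH)$ we use the norm $\|G\|^2=\frac1\pi\int|G|^2dy$. Then $\|G\|^2=2\|\re G\|^2$ and $\langle G,(\zeta+r)^{-1}\rangle=2G(r)$ for $r>0$. We will also use that a holomorphic map of $\HH$ or the disc into a compact subset of itself has a unique fixed point, which depends holomorphically on parameters.

\begin{lemma}\label{cut}
Let $U$ be bounded and subharmonic on $\HH$ and continuous up to $i\mathbb R$, with $U\le-c$ on a fixed disc. If $\sup U^+$ and $\Pi=\int U^+(1+y^2)\Delta^{-4}dy$ are small enough, then $\{U<0\}$ contains a simply connected domain whose Poincar\'e metric at $x$ is $(1+O(\Pi x^2))/(2x)$.
\end{lemma}

\begin{proof}
Put $\tau=(1-\zeta)/(1+\zeta)$. Comparison with the harmonic measure of the fixed disc gives $U\le c_1(\re D+\max(\log|\tau|,-1))$, where $c_1>0$ is fixed, $D$ is holomorphic, and $c_1\re D$ is the Poisson integral of $U^+$. Since $0\le\re D<1$, we have $U<0$ on $\{|\tau e^D|<1\}$. For $|\tau_0|<1$ the equation $\tau=\tau_0e^{-D}$ has exactly one solution, so $\tau e^D$ maps this set conformally onto the disc.

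With $s=-\log\tau$, the metric at $x$ is $|s'-D'|/(2\sinh(s-\re D))$. By the Poisson formula, $\re D(x)=\nn x$ with $\nn=O(\Pi)$, and $D'(x)=\nn+O(\Pi x^2)+iO(\Pi x)$ with real error terms. Finally, $x(s'-\nn)/\sinh(s-\nn x)$ is analytic in $(\nn,x)$, even in $x$, and equal to $1$ when $\nn x=0$. So it is $1+O(\Pi x^2)$.
\end{proof}

\begin{lemma}\label{convex}
Suppose that $v$ is a real function, and that for some $\sigma>0$ and some bounded function $s$
\begin{equation}\label{ac}
v(x')\ge v(x)+s(x)(x'-x)-Cx^{1+\sigma},\qquad x/2\le x'\le2x,
\end{equation}
for all small $x$. Then $v(x)=a+bx+o(x)$ for some $a,b$.
\end{lemma}

\begin{proof}
For $x/2\le x'\le x$ we have
\[
s(x')(x-x')-Cx^{1+\sigma}\le v(x)-v(x')\le s(x)(x-x')+Cx^{1+\sigma}.
\]
So $v$ has a limit $a$ at $0$, and $s(x')\le s(x)+8Cx^\sigma$ if also $x'\le3x/4$. Chaining such steps gives $s(x'')\le s(x)+O(x^\sigma)$ for all $x''\le x/2$. Hence $s$ has a limit $b$. Now sum $v(x)-v(x/2)=bx/2+o(x)$ over dyadic scales.
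\end{proof}

\section{Several complex variables}

We first reduce Theorem \ref{main} to the inequality \eqref{ac}, and then construct the coordinates used in the reduction. The inequality is proved in Section \ref{secK} for the Kobayashi metric and in Section \ref{secC} for the Carath\'eodory metric.

\subsection{Proof of Theorem \ref{main}}

\begin{lemma}\label{coord}
There is a holomorphic map $\Phi=(w,z)$ from a neighbourhood of $\overline\Omega$ to $\C\times\C^{n-1}$, which is a coordinate system centred at $p$ in which $L_p=\{z=0\}$, such that
\begin{itemize}
\item[(i)] near $p$ we have $\Omega=\{d>0\}$, where $d=\re w-|z|^2-R(\im w,z)$ and $R(y,z)=O(|(y,z)|^4)$ is of class $C^4$;
\item[(ii)] $\re w\gtrsim|z|^2+|\xi-p|^4$ at all points $\xi\in\overline\Omega$;
\item[(iii)] $w(p-\delta\eta_p)=\delta+\frac12\kappa_p\delta^2+O(\delta^3)$.
\end{itemize}
\end{lemma}

We identify points near $p$ with their coordinates. With $x=\re w(p-\delta\eta_p)$ as parameter, the normal consists of points $p_x=(x+iy_x,0)$ with $y_x=O(x^3)$. Let $h$ be a compactly supported $C^4$ function equal to $R(y,0)$ near $0$, and put
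\[
I(x)=\frac1\pi\int\frac{h(y)\,dy}{(x^2+y^2)^2}.
\]

\begin{proposition}\label{key}
In both cases of Theorem \ref{main} there is a function $v$ satisfying \eqref{ac} such that
$2xF_\Omega(p_x,\partial_w)=1+2x^2(I(x)-v(x))+O(x^4)$.
\end{proposition}

Since $h(y)/y^4$ is bounded and continuous, the quotient
\[
\frac{I(x)-I(0)}x=-\frac1\pi\int\frac{h(xs)}{(xs)^4}\,\frac{1+2s^2}{(1+s^2)^2}\,ds
\]
has a limit as $x\to0$. By Proposition \ref{key} and Lemma \ref{convex} we get $2xF_\Omega(p_x,\partial_w)=1+ax^2+bx^3+o(x^3)$. The left side of \eqref{four} equals $|dw/d\delta|\,F_\Omega(p_x,\partial_w)$. Both $|dw/d\delta|=1+\kappa_p\delta+\dots$ and $x=\delta+\frac12\kappa_p\delta^2+\dots$ are analytic in $\delta$, and \eqref{four} follows. \qed

\subsection{Local defining functions}

The proof of Lemma \ref{coord} combines the first steps of the Chern--Moser normalisation \cite{CM} with a scalar version of the exposing of points in \cite{DFW,Wo}.

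\begin{proof}[Proof of Lemma \ref{coord}]
Start with unitary affine coordinates in which $p-\delta\eta_p=(\delta,0)$ and $\Omega=\{\re w>H(\im w,z)\}$ near $0$. Replacing $w$ by $w-a(-iw)^kz^\alpha$ removes a term $\re(ay^kz^\alpha)$ from $H$, and otherwise changes only terms of higher degree. Together with a linear change of $z$, this makes the quadratic part equal to $|z|^2$.

Every cubic term is either of the type just considered, or of the form $2\re(ay^kz^\alpha\bar z_j)$ with $\alpha\ne0$. The latter is removed on replacing $z_j$ by $z_j+a(-iw)^kz^\alpha$. Finally replace $w$ by $w+Mw^4$ with $M$ large, which adds $My^4$ to the quartic part. All these changes are polynomial and preserve $\{z=0\}$. We now have (i), (iii), and (ii) near $p$.

The part of $\{w=0\}$ near $p$ is a closed hypersurface in a small Stein neighbourhood of $\overline\Omega$. Solving a Cousin problem and subtracting a polynomial, we get a meromorphic function $u=1/w+O(|\xi-p|^5)$ without poles on $\overline\Omega\setminus\{p\}$. On this set $\re u>0$ near $p$, so $u$ maps it into $\HH\cup\{|u|<M'\}$ for some $M'$.

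Map this domain conformally onto $\HH$ by a map $\phi$ which fixes $\infty$ and commutes with conjugation. By reflection we can normalise it as $\phi(u)=u+a/u+O(u^{-3})$ with $a$ real. Replace $w$ by $1/\phi(u)=w-aw^3+O(|\xi-p|^5)$. Up to degree four this only adds $3ay^2|z|^2$ to $H$. Now $\re w>0$ on $\overline\Omega\setminus\{p\}$, so (ii) holds everywhere.
\end{proof}

We will use the reference disc $(\psi,0)$, where
\[
\psi(\zeta)=\zeta-\frac{\zeta^3}{(r_0+\zeta)^2},\qquad\re\psi(iy)=\frac{2r_0y^4}{(r_0^2+y^2)^2}.
\]
We have $|\psi|\le2r_0$ and $|\psi|^4\le8r_0^3\re\psi$ on $i\mathbb R$, and hence on $\HH$. So we can fix $r_0$ such that
\begin{equation}\label{psi}
d(\psi+2|z|^2,z')\ge\tfrac12\re\psi\qquad\text{for }|z'|\le|z|\le c .
\end{equation}

\section{The Kobayashi metric}\label{secK}

Call $\varphi:\HH\to\Omega$ \emph{admissible} if $\varphi(x)=p_x$ and $\varphi'(x)\in\C\partial_w$. We then write
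\[
\Phi\circ\varphi=(W+iy_x,Z),\qquad Z=(\zeta-x)^2G .
\]
Let $k(x)$ be the infimum of $\ell_x(W)$ over admissible discs. As $\re W'(x)=1-2x^2\ell_x(W)$, we have
\[
2xK_\Omega(p_x,\partial_w)=(1-2x^2k(x))^{-1}.
\]
By \eqref{ell} we have $k\ge0$. The disc $W=(x-x^3)\psi/\psi(x)+x^3$, $Z=0$ shows that $k$ is bounded. We put $v=I-k$.

\begin{lemma}\label{disc}
There is an admissible disc, with Lipschitz constant $O(x^{-5})$, such that $\ell_x(W)\le k(x)+O(x^{4/3})$ and $|W-\zeta|\lesssim x^{-2/3}\Delta^2$. It satisfies $\|G\|\lesssim1$.
\end{lemma}

\begin{lemma}\label{moveK}
For this disc and $4x\le r\le1$, put $M=|G(x')|+|G(r)|$. Then
\begin{multline*}
v(x')\ge v(x)-4|G(r)|^2(x'-x)+4x'|G(x')-G(r)|^2\\
-C\bigl(x^{5/4}+xMr^{1/2}+x^2M^2/r\bigr).
\end{multline*}
\end{lemma}

\subsection{Proof of Proposition \ref{key} in case (b)}
Since $\|G\|\lesssim1$, we have $|G(r)|\lesssim r^{-1/2}$ for all $r>0$. Lemma \ref{moveK} with $x'=x$ and $r=1$ shows that $G(x)$ is bounded. With $x'=x$ and $r=x^{1/2}$ it then shows that $G(x^{1/2})$ is bounded. For general $x'$ and $r=x^{1/2}$ we have $M\le C+|G(x')-G(r)|$, and the positive square absorbs the part of the error which is not $O(x^{5/4})$. This is \eqref{ac} with $s(x)=-4|G(x^{1/2})|^2$ and $\sigma=1/4$. \qed

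\subsection{Regularising a disc}
Boundary values of an almost extremal disc may be far from $p$ on small sets close to $\zeta=0$. We remove such excursions by a subordination of the kind used by Biane \cite{Bi} for free convolution.

\begin{proof}[Proof of Lemma \ref{disc}]
Take an admissible $\varphi_*$ with $W_*'(x)>0$ and $\ell_x(W_*)\le k(x)+x^2$. Put $\theta=x^{4/3}$. Since $W_*$ is bounded, the equation
\[
\omega=\theta W_*(\omega)+(1-\theta)\zeta
\]
defines a holomorphic map $\omega:\HH\to\HH$. It satisfies $\omega(x)=x$, $\omega'(x)=1+O(\theta x^2)$, $|\omega+x|\lesssim\Delta$ and $\re\omega\ge\theta\re W_*(\omega)$. By \eqref{cs},
\[
|W_*(\omega)-\zeta|=\frac{|W_*(\omega)-\omega|}{1-\theta}\lesssim\theta^{-1/2}\Delta^2 .
\]
So $\varphi_*\circ\omega$ satisfies both inequalities. They persist after composition with $\zeta\mapsto x+(1-x^4)(\zeta-x)$. The new disc is bounded on $\re\zeta>-x^5$, which gives the Lipschitz bound. Finally $|Z|^2\lesssim\re W$, so $\|G\|^2\lesssim\ell_x(W)$.
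\end{proof}

\subsection{Moving a disc}
We perturb the disc in $\C^n$, and then cut off the part which has left $\Omega$. Variations of discs under a plurisubharmonic constraint go back to Poletsky \cite{Po}.

\begin{proof}[Proof of Lemma \ref{moveK}]
Put $d\mu=dy/(\pi\Delta^4)$, $u=\re W$ and $e=|\Phi\circ\varphi-(\zeta,0)|$. The function $(W-\zeta)/(x^2-\zeta^2)$ is in $H^2$ and has real part $u/\Delta^2$ on the axis, so its norm is bounded. Together with Lemma \ref{disc} this gives
\begin{equation}\label{e}
\int e^2d\mu\lesssim1,\qquad e(iy)^2\lesssim x^{-2/3}\Delta^2\quad(|y|\le2),
\end{equation}
and $e\lesssim\Delta^2(\re\zeta)^{-1/2}$ for $|\zeta|\le1$. In particular $\varphi$ maps a fixed disc into a fixed compact subset of $\Omega$.

\emph{Step 1: the $z$-component.} Put
\[
g=G(r),\quad\alpha=\frac{2x'G(x')}{x+x'},\quad A=(x-x')\alpha,\quad B=2x(g-\alpha),
\]
\[
\gamma=(\zeta-x')^2\Bigl(\frac A{\zeta-x'}+\frac B{\zeta+x}-\frac{A+B}{\zeta+r}\Bigr),\qquad\tilde Z=mZ+\gamma .
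\]
With $\Gamma=xM\lesssim x^{1/2}$ we have $|\gamma|\lesssim\Gamma\min(\Delta,r)$, so $\|\gamma\|_{L^2(\mu)}\lesssim1$.

The function $mZ/(\zeta-x')^2$ has modulus $|G|$ on the axis, and residue $-A$ at its only pole $x'$. So $G_1=mZ/(\zeta-x')^2+A/(\zeta-x')$ is in $H^2$, and
\[
\|G_1\|^2=\|G\|^2-|A|^2/x',\qquad G_1(x)=\alpha,\qquad G_1(r)=g+O(\Gamma/r).
\]
Thus $\tilde Z=(\zeta-x')^2\tilde G$ with $\tilde G\in H^2$. Up to an error $O(\Gamma^2/r)$,
\begin{equation}\label{norm}
\begin{split}
\|\tilde G\|^2-\|G\|^2&=-\frac{|A|^2}{x'}+\frac{|B|^2}x+4\re\bigl(\alpha\cdot\bar B-g\cdot(\bar A+\bar B)\bigr)\\
&=4(x'-x)|g|^2-4x'|G(x')-g|^2 .
\end{split}
\end{equation}

\emph{Step 2: the $w$-component.} Let $\chi$ be a cutoff supported in $[-2,2]$ and equal to $1$ on $[-1,1]$. Put
\[
u_1=\chi(m^2-1)(u-h),\qquad u_2=\chi(|\tilde Z|^2-|mZ|^2).
\]
Then $|u_1|\lesssim x^{4/3}$ and $\int|u_1|\Delta^{-2}dy\lesssim x^2$. The quantities $\sup|u_2|$, $\|u_2\|_{L^2(\mu)}$ and $\int|u_2|\Delta^{-2}dy$ are all $O(\Gamma r)$. Define $W_j=\Sw[u_j]+a_j\psi+ib_j$, with real $a_j,b_j$ chosen so that
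\[
(W+iy_x+W_1)(x')=x'+iy_{x'},\qquad W_2(x')=0 .
\]
By \eqref{rep1}, $W(x')-x'$ has real part $O(x^3)$ and imaginary part $O(x^2)$. Hence $a_1,b_1=O(x^2)$ and $a_2,b_2=O(\Gamma r)$. The Lipschitz constants of the $u_j$ are bounded by a power of $1/x$, so
\[
|W_1|\lesssim x^{4/3}\log\tfrac1x,\qquad|W_2|\lesssim x^{1/2}\log\tfrac1x .
\]
Since $W_2/(x'^2-\zeta^2)\in H^2$, we also have $\|W_2\|_{L^2(\mu)}\lesssim\|\re W_2\|_{L^2(\mu)}\lesssim\Gamma r$. Moreover $|W_2(iy)|\lesssim\Gamma r$ for $|y|\ge3$.

Let $\tilde W=W+W_1+W_2$. On the whole axis
\begin{equation}\label{reW}
\re\tilde W=h+|\tilde Z|^2+m^2(u-h-|Z|^2)+O(x^2+\Gamma r)\re\psi .
\end{equation}
As $m^2/\Delta'^4=1/\Delta^4$, it follows that
\begin{equation}\label{ellW}
\ell_{x'}(\tilde W)-I(x')=\ell_x(W)-I(x)+\|\tilde G\|^2-\|G\|^2+O(x^2+\Gamma r).
\end{equation}

\emph{Step 3: back to $\Omega$.} Write $Y=\Phi\circ\varphi$, $\tilde Y=(\tilde W+iy_x,\tilde Z)$ and $\dot e=|\tilde Y-Y|$. On the axis
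\[
\dot e\lesssim x^2\Delta^{-2}|Z|+|W_1|+|W_2|+|\gamma|,
\]
so $\sup\dot e\to0$ as $x\to0$. Let $\Xi$ be the Taylor polynomial of degree $8$ of $\Phi^{-1}$, and put $\tilde\varphi=\varphi+\Xi(\tilde Y)-\Xi(Y)$. Where $Y$ is small,
\[
\tilde\varphi=\Phi^{-1}(\tilde Y)+O((|Y|+\dot e)^8\dot e).
\]
This error is $O(x^9)$ on $|\zeta-x'|\le x/4$. After adding $c_1+c_2/(1+\zeta)$, with vectors $c_j=O(x^8)$, we may assume that $\Phi\circ\tilde\varphi$ and $\tilde Y$ have the same $1$-jet at $x'$.

Put $e_1=\Delta+e+|W_2|$, so that $|Y|+\dot e\lesssim e_1$ on the axis. We claim that for $|y|\le1$
\begin{equation}\label{viol}
(\rho\circ\tilde\varphi)^+\lesssim e_1^3(x^2\Delta^{-2}e+\dot e)+(x^2+\Gamma r)y^4+x^8 .
\end{equation}
If $e_1\ge c$, this follows from the Lipschitz continuity of $\rho$. Otherwise $\varphi(iy)$ is close to $p$, where $\rho^+\lesssim(-d)^+$. View $R$ as a function of $(w,z)$. Up to the error in \eqref{reW},
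\[
d(\tilde Y)-m^2d(Y)=(m^2-1)(R(Y)-h(y))-(R(\tilde Y)-R(Y)).
\]
Here $d(Y)\ge0$, and $\nabla R=O(e_1^3)$ on the segments involved. This proves \eqref{viol}.

We integrate \eqref{viol} over $[-1,1]$ with respect to $\mu$. By \eqref{e} and the Cauchy--Schwarz inequality,
\begin{align*}
\int e_1^3x^2\Delta^{-2}e\,d\mu&\lesssim x^{3/2}+x^{4/3}+\Gamma r,&\int e_1^3|W_2|\,d\mu&\lesssim\Gamma r,\\
\int e_1^3|W_1|\,d\mu&\lesssim x^{4/3}\log^2\tfrac1x,&\int e_1^3|\gamma|\,d\mu&\lesssim\Gamma r\log\tfrac2r .
\end{align*}
For $|y|\ge1$ we use $(\rho\circ\tilde\varphi)^+\lesssim\dot e+x^8$. So Lemma \ref{cut} applies to $U=\rho\circ\tilde\varphi$ at $x'$, with $\Pi\lesssim x^{5/4}+\Gamma r^{1/2}$. Restricting $\tilde\varphi$ to the resulting domain gives $k(x')\le\ell_{x'}(\tilde W)+C\Pi$. Now combine this with \eqref{norm} and \eqref{ellW}.
\end{proof}

\section{The Carath\'eodory metric}\label{secC}

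Let $\mathcal F_x$ be the convex set of holomorphic functions $f:\Omega\to\HH$ with $f(x,0)=x$. We apply $\ell_x$ and $\nn_x$ to $f(\cdot,0)$. For $\lambda\in\C^{n-1}$ put
\[
N(x,\lambda)=I(x)+\inf\{\ell_x(f):f\in\mathcal F_x,\ f_z(x,0)=4x\bar\lambda\},
\]
and let $v(x)=\inf_\lambda N(x,\lambda)$. Then $N$ is convex in $\lambda$, and
\begin{equation}\label{Cv}
2xC_\Omega((x,0),\partial_w)=1+2x^2(I(x)-v(x)).
\end{equation}
For $0\le\beta<1$ consider the following statement.
\begin{itemize}
\item[$(H_\beta)$] There is a number $a$ such that $v(x)\ge a-O(x^\beta)$ and, for every fixed $L$, $N(x,\lambda)\le a+O(x^\beta)$ on the ball $|\lambda|^2\le Lx^{1+\beta}$.
\end{itemize}
Assuming $(H_\beta)$, we call $f\in\mathcal F_x$ \emph{good} if $I(x)+\ell_x(f)\le a+O(x^\beta)$. Constants may depend on $\beta$ and on the constant in this bound. Let $Q_x=\{x/4\le\re w\le4x,\ |\im w|\le x\}$.

\begin{lemma}\label{apriori}
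Assume $(H_\beta)$, let $f$ be good, and let $\nu$ be the boundary measure of $A=f(\psi,0)$.
\begin{itemize}
\item[(i)] For $r\ge x$ we have $\int_{|y|\le r}\Delta^{-4}d\nu\lesssim r^\beta$ and $\int_{|y|\ge r}\Delta^{-6}d\nu\lesssim r^{\beta-2}$.
\item[(ii)] There is $P\in\mathcal P$ with bounded coefficients, $P(0)=O(x^2)$ and $P'(0)=1+O(x^2)$, such that $|A-P|\lesssim\Delta^{4+\beta}/\re\zeta$ for $|\zeta|\le1$. On $Q_x$ we have $f(\cdot,0)=P_1+O(x^{3+\beta})$, with $P_1$ of the same kind.
\item[(iii)] $|f_z(w,0)|^2\lesssim x^{3+\beta}$ on $Q_x$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{moveC}
There is an absolute constant $\sigma\in(0,1)$ with the following property. Assume $(H_\beta)$, and let $f$ be good, with $f_z(x,0)=4x\bar\lambda$. Then for some $\lambda'=\lambda+O(x^{\sigma+(1+\beta)/2})$
\[
N(x',\lambda')\le I(x)+\ell_x(f)+|\lambda|^2\Bigl(\frac1{x'}-\frac1x\Bigr)+O(x^{\beta+\sigma}).
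\]
\end{lemma}

\subsection{Proof of Proposition \ref{key} in case (a)}
The Schwarz lemma for $f(\psi,0)$ shows that $v$ is bounded below. If $|\lambda|^2\le Lx$, then $(1-Cx^2)w+Cx^3+4x\bar\lambda\cdot z$ belongs to $\mathcal F_x$ for large $C$, by Lemma \ref{coord}(ii). So $(H_0)$ holds.

Assume $(H_\beta)$. By Lemma \ref{apriori}(iii), the infimum defining $v(x)$ may be taken over a ball $|\lambda|^2\le Lx^{1+\beta}$. By convexity, $N(x,\cdot)$ has Lipschitz constant $O(x^{(\beta-1)/2})$ on every such ball. So we may replace $\lambda'$ by $\lambda$ in Lemma \ref{moveC}. Using the lemma in both directions and summing over dyadic scales, we get
\begin{equation}\label{star}
N(x,\lambda)=N(r,\lambda)+|\lambda|^2\Bigl(\frac1x-\frac1r\Bigr)+O(r^{\beta+\sigma})
\end{equation}
for small $r\ge x$ and $|\lambda|^2\le Lx^{1+\beta}$. In particular $N(r,0)=a+O(r^{\beta+\sigma})$ for some number $a$. Hence
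\[
N(x,\lambda)=a+|\lambda|^2\Bigl(\frac1x-\frac1r\Bigr)+O\bigl(r^{\beta+\sigma}+r^{(\beta-1)/2}|\lambda|\bigr).
\]
Choose $r=x^{1/(1+\sigma)}$, so that $xr^{\beta-1}=r^{\beta+\sigma}$. Completing the square gives $(H_{\beta'})$ with $1-\beta'=(1-\beta)/(1+\sigma)$. By iteration, $(H_\beta)$ holds for some $\beta\ge1-\sigma/8$, which we now fix.

With $r=x^{1-\sigma/4}$, formula \eqref{star} becomes
\begin{equation}\label{hopf}
N(x',\lambda)-\frac{|\lambda|^2}{x'}=N(r,\lambda)+O(x^{1+\sigma/8}),\qquad|\lambda|^2\le Lx^{1+\beta}.
\end{equation}
Let $x\Lambda(x)$ be the maximum of $N(x,\lambda)-|\lambda|^2/x-N(x,0)$ on $|\lambda|\le x$. By \eqref{hopf} and the convexity of $N(r,\cdot)$, we have $\Lambda(x/2)\le\Lambda(x)+O(x^{\sigma/8})$. So $\Lambda$ is bounded above. Thus $N(r,\lambda)\le N(r,0)+Cx$ for $|\lambda|\le x$, and convexity gives $N(r,\lambda)\ge N(r,0)-C|\lambda|$ for all $\lambda$.

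Since $|\lambda|^2/x'$ is jointly convex in $(\lambda,x')$, the function
\[
x'\longmapsto\min_{|\lambda|^2\le Lx^{1+\beta}}\bigl(N(r,\lambda)+|\lambda|^2/x'\bigr)
\]
is convex on $[x/2,2x]$. It equals $N(r,0)+O(x)$, so its slopes at $x$ are bounded. For large $L$ it differs from $v(x')$ by $O(x^{1+\sigma/8})$. This proves \eqref{ac}.

It remains to replace $(x,0)$ by $p_x$ in \eqref{Cv}. At both points $2xC_\Omega$ is the supremum of $x|f_w|/\re f$ over $f\in\mathcal F_x$ with $f_w(x,0)\ge0$. By Cauchy's estimates the two values of this quotient differ by $O(x^2)$, so only functions with $\ell_x(f)\le C$ matter. For them Lemma \ref{apriori}(ii) holds with $\beta=0$. As $f_w(x,0)$ is real, the quadratic coefficient of $P_1$ is $O(x)$. Hence $f_{ww}=O(x)$ near $(x,0)$, and the two values differ by $O(x^4)$. \qed

\subsection{Estimates for good functions}

\begin{proof}[Proof of Lemma \ref{apriori}]
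(i) The quantity $r\re A'(r)/\re A(r)$ equals $1-2r^2\ell_r(A)/\nn_r(A)$. Since $\psi$ is real on the real axis, it is the product of the corresponding quantity for $f$ at $\psi(r)$ and of $r\psi'(r)/\psi(r)=1-2r^2/r_0^2+O(r^3)$. By $(H_\beta)$,
\[
\ell_r(A)/\nn_r(A)\ge a-I(0)+r_0^{-2}-O(r^\beta)
\]
for small $r$. As $f$ is good, the reverse inequality holds, up to $O(x^\beta)$, at $x_1=\psi^{-1}(x)$.

So $\ell_{x_1}(A)\lesssim1$, and \eqref{ell} gives $\nn_r(A)=1+O(r^2)$ for $r\ge x$. Therefore $\ell_{x_1}(A)-\ell_{2r}(A)\lesssim r^\beta$. By \eqref{ell} this implies the first estimate. The second follows by dyadic summation.

(ii) We have $A(x)=x+O(x^3)$. Insert \eqref{rep2} in \eqref{rep1}. By (i) we have $|\Sw[\Delta^{-4}\nu](\zeta)|\lesssim\Delta^\beta/\re\zeta$, and the remaining terms form $P$. For the last claim use $\psi^{-1}(w)=w+w^3/r_0^2+O(w^4)$.

(iii) Fix $\zeta_0=\psi^{-1}(w)$ and put $\tau=(\zeta-\zeta_0)/(\zeta+\bar\zeta_0)$. By \eqref{psi}, the function $f(\psi+2|z|^2,\tau^2z)=\sum c_k(z)\tau^k$ has positive real part on the disc. Integrating its boundary measure against $|1-\tau|^4$ gives
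\[
J(z):=\re(6c_0-4c_1+c_2)\ge0,\qquad J(0)\lesssim\int x^5\Delta^{-6}d\nu\lesssim x^{3+\beta}.
\]
We have $|f|\lesssim x$ on a polydisc about $(w,0)$ with radii $cx$ and $c\sqrt x$. Hence $J(z)=J(0)+\re(f_z(w,0)z)+O(|z|^2)$. Take $|z|^2=x^{3+\beta}$.
\end{proof}

\subsection{Smoothing a function}

We want to compose $f$ with self-maps which are defined only near $p$. The next lemma does this at a cost linear in the displacement.

\begin{lemma}\label{glue}
Let $f:\Omega\to\HH$ be holomorphic, with $|f|\lesssim1$ at a fixed point. Let $U$ be a fixed neighbourhood of $p$, let $t>0$ be small, and let $T:\Omega\cap U\to\Omega$ be holomorphic, with
\[
|T\xi-\xi|\lesssim\min(\sqrt t,t/|\xi-p|),\qquad d(T\xi)\gtrsim d(\xi)+t|\xi-p|^4 .
\]
Then there is a holomorphic $f_T:\Omega\to\HH$ such that near $p$
\[
f_T=f\circ T+Ctw+E,\qquad\re f_T\ge\re f\circ T,
\]
where $E$ is holomorphic on a fixed neighbourhood of $p$ and $|E|\lesssim t|\xi-p|^4$.
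\end{lemma}

\begin{proof}
We use the coordinates $(w/(1+w),z)$, in which $\Omega$ is strongly convex near $p$. They are holomorphic on $\overline\Omega$, and the first has positive real part off $p$. Choose a small domain $D=\{\varrho<0\}\subset\Omega$ which agrees with $\Omega$ near $p$, where $\varrho$ is strongly convex and $C^2$. Put
\[
\Theta(\xi,\xi')=-\varrho(\xi')+\partial\varrho(\xi')\cdot(\xi'-\xi).
\]
On $D\times D$ we have $2\re\Theta\ge-\varrho(\xi)-\varrho(\xi')+c|\xi-\xi'|^2$, and the set $\{\xi':|\Theta|<r\}$ has volume $O(r^{n+1})$. The formula of Berndtsson and Andersson \cite{BA} provides a bounded function $J$ such that
\[
F(\xi)=\int_DF(\xi')B(\xi,\xi')\,dV(\xi'),\qquad B=J(\xi')\varrho(\xi')^3\Theta^{-n-4},
\]
for $F$ holomorphic on $\overline D$. By dilation it holds whenever $F$ is holomorphic on $D$ and $|\varrho F|$ is bounded.

We also have $|\nabla f|\lesssim\re f/d$ and, near $p$, the Harnack inequality
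\begin{equation}\label{harnack}
|f(\xi')-f(\xi)|\lesssim\frac{|\Theta(\xi,\xi')|^2}{d(\xi)d(\xi')}\,\re f(\xi).
\end{equation}
Indeed, moving a point along the normal to depth about $|\Theta|$ covers a Kobayashi distance of at most $\frac12\log(|\Theta|/d)+C$, and the two new points are at bounded distance. In the same way $|f|\lesssim1/d$ on $D$.

Let $T_\alpha=(1-\alpha)\mathrm{id}+\alpha T$ for $0\le\alpha\le1$. By convexity, $d(T_\alpha\xi)\gtrsim d(\xi)+\alpha t|\xi-p|^4$. Take a cutoff $0\le\chi_0\le1$ with small support, equal to $1$ near $p$, and put
\[
\chi=\chi_0^8,\qquad f_1(\xi)=f(T_{\chi(\xi)}\xi),\qquad f_2=f+\int_D(f_1-f)B\,dV .
\]
If $\xi'\in\operatorname{supp}\chi$ and $\xi\in\Omega$ is outside a fixed small neighbourhood of $p$, then $\re\Theta\ge c$. So $f_2$ is holomorphic on $\Omega$, and $f_2-f_1=O(t)$ outside that neighbourhood. Inside it,
\[
(f_2-f_1)(\xi)=\int_D\bigl[f(T_{\chi(\xi')}\xi')-f(T_{\chi(\xi)}\xi')\bigr]B\,dV(\xi').
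\]
When $\xi$ and $\xi'$ are both close to $p$ the bracket vanishes. So $f_2-f_1$ extends holomorphically to a fixed neighbourhood of $p$, and is $O(t)$ there.

Now let $|\xi-p|\ge c$, and fix a small $\eps_0$. Where $|\Theta|^{1/2}\ge\eps_0\chi_0(\xi)$, we have $|\chi(\xi)-\chi(\xi')|\le C(\eps_0)|\Theta|^4$. There the bracket is $O(t|\Theta|^4d(\xi')^{-3})$, so this region contributes $O(t)$.

In the remaining region $\chi(\xi')$ is comparable to $\chi(\xi)$, and $|\xi'-p|\gtrsim1$. Put $\vartheta=t\chi(\xi)$. By the gradient estimate and \eqref{harnack}, the bracket is at most a constant times
\[
\frac{\vartheta|\Theta|^{1/2}}{\chi_0(\xi)}\cdot\frac{(|\Theta|+\vartheta)^2}{\vartheta\,(d(\xi')+\vartheta)^2}\,\re f_1(\xi)\lesssim\frac{|\Theta|^{5/2}\re f_1(\xi)}{\chi_0(\xi)\,d(\xi')^2}.
\]
So this region contributes at most $C\eps_0\re f_1(\xi)$, with $C$ independent of $\eps_0$. For small $\eps_0$ we get $\re f_2\ge-Ct$ on $\Omega$.

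To obtain $f_T$, subtract from $f_2$ the cubic Taylor polynomial of $f_2-f_1$ at $p$, and add $Ctw$ with $C$ large. The inequalities follow from Lemma \ref{coord}(ii).
\end{proof}

From now on we use the scales
\[
\eps=x^{2\sigma},\qquad t=\eps x,\qquad r=x/\eps^2,\qquad s=x/\eps^3 .
\]
We write $A\lessapprox B$ if $A\lesssim\eps^{-C_0}B$ with an absolute exponent $C_0$. Only finitely many such exponents occur, and we choose $\sigma$ so small that every factor $\eps^{-C_0}$ is at most $x^{-1/100}$. At a point $(w,z)$ we write $\Delta=|w+x|$.

\begin{lemma}\label{smooth}
Assume $(H_\beta)$ and let $f$ be good. There is $g\in\mathcal F_x$ such that
\begin{itemize}
\item[(i)] $\ell_x(g)=\ell_x(f)+O(\eps x^\beta)$ and $g_z(x,0)=f_z(x,0)+O(\eps x^{(3+\beta)/2})$;
\item[(ii)] $\re g\gtrsim d+tx\Delta^{-2}|z|^2$ near $p$;
\item[(iii)] $|\partial_w^k\partial_z^\alpha g|\le C_{k,\alpha}s^2t^{-1-k-|\alpha|/2}$ on $\Omega\cap\{|w|\le8s,\ |z|\le\sqrt t\}$.
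\end{itemize}
\end{lemma}

\begin{proof}
Let $D=\Sw[\Delta^3\mathbf 1_{[-1,1]}]$. For small $w\in\HH$ we have $\re D\gtrsim\re w+\Delta^3$, $|D|\lesssim\Delta$ and $|D^{(k)}|\lesssim x^{-k}$. By \eqref{rep1} and \eqref{rep2}, $D=\nn_x(D)w+O(x^3\log\frac1x)$ on $Q_x$. For real $\tau$ with $|\tau|\le t$ define
\[
T^\tau(w,z)=\Bigl(w+i\tau+MtD(w),\ \Bigl(1-\frac t{w+x}\Bigr)z\Bigr).
\]
Where $M\Delta\le1$, the map $T^\tau$ changes $R$ by at most
\[
Ct(\Delta+|z|)^3(1+|z|/\Delta)\lesssim t(\Delta^3+|z|^2)\lesssim t\re D ,
\]
since $|z|^2\lesssim\re w$. For a large fixed $M$ we therefore have, near $p$,
\begin{equation}\label{push}
d\circ T^\tau\ge d+t\re D+tx\Delta^{-2}|z|^2 .
\end{equation}
Also $|z|/\Delta\lesssim\Delta^{-1/2}\lesssim\min(x^{-1/2},|\xi-p|^{-1})$. By Lemma \ref{apriori}(ii), the value of $f$ at a fixed point lies in a fixed compact subset of $\HH$. So Lemma \ref{glue} applies, and Hopf's lemma gives $\re f\gtrsim d$.

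Let $g_1$ be the average of the functions $f_{T^\tau}$ against a standard mollifier $\phi_t(\tau)$ supported in $[-t,t]$. Put $g=(g_1-i\im g_1(x,0))/\nn_x(g_1)$. By Lemma \ref{apriori}(ii) and Cauchy's estimates, for $|w-x|\le x/2$
\[
g_1(w,0)-f(w,0)=P_2(w)+O(\eps x^{3+\beta}),
\]
where $P_2\in\mathcal P$ has coefficients $O(t)$. This gives $\nn_x(g_1)=1+O(t)$ and the first half of (i). The second half follows from Lemma \ref{apriori}(iii), and (ii) follows from \eqref{push}.

For (iii) it is enough to estimate $f^*\circ T^0$, where $f^*=\int f(w+i\tau,z)\phi_t(\tau)\,d\tau$. Let $\xi$ be in the given set and $0<u\le t$. At the points $T^\tau\xi+(u,0)$ we have $d\ge u$, so \eqref{harnack} and Cauchy's estimates give $|\partial_z^\alpha f|\lesssim s^2u^{-1}(\sqrt t/u)^{|\alpha|}$. Moving the $w$-derivatives onto $\phi_t$, we get
\[
|\partial_w^k\partial_z^\alpha f^*(T^0\xi+(u,0))|\lesssim s^2t^{-k}u^{-1}(\sqrt t/u)^{|\alpha|}.
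\]
Taylor's formula from $u=t$ to $u=0$, with integral remainder of order $|\alpha|+2$, gives the bound in (iii) for $f^*$ at $T^0\xi$. Finally, the derivatives of $T^0$ are bounded in the variables $(w/t,z/\sqrt t)$.
\end{proof}

\subsection{Moving a function}

Near the $w$-axis, the boundary values of $\re g$ are close to a nonnegative quadratic polynomial in $z$. We change its constant and linear parts and keep its quadratic part.

\begin{proof}[Proof of Lemma \ref{moveC}]
We may assume $x'\ne x$. The function $g$ of Lemma \ref{smooth} is good. Put
\[
A=g(\psi,0),\qquad A_1=g_z(\psi,0),\qquad A_2=\tfrac12g_{zz}(\psi,0).
\]
By Lemma \ref{smooth}(iii) and \eqref{psi}, these are bounded on $\HH$ by a power of $1/x$. We redefine $\lambda$ by $A_1(x)=4x\bar\lambda$. This changes $\lambda$ by $O(\eps x^{(1+\beta)/2})$, which is harmless because $|\lambda|^2\lesssim x^{1+\beta}$.

\emph{Step 1: the quadratic polynomial.} For $\zeta=iy$ with $|y|\le2s$, put
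\[
q_0=\re(A-\psi)+h+tx^3,\qquad q(y,z)=q_0+\re(A_1z+A_2(z,z))+|z|^2 .
\]
Expand $A-P$ to high order about $iy+\eps t$. Lemma \ref{apriori}(ii) bounds the coefficients, and Lemma \ref{smooth}(iii) bounds the remainder. We get $|A-P|\lessapprox x^3$ and $|A'-P'|\lessapprox x^2$ at $iy$. Hence $|q_0|\lessapprox x^3$. At $(\psi(iy),0)$ we also get $|g_w-1|\lessapprox x$ and $|\im g_w|\lessapprox x^2$.

Let $(u+iy,z)\in\overline\Omega$ with $u\le x^2$, so that $|z|^2\lesssim u$. Join it to $(\psi(iy),0)$ by a polygonal path in $\overline\Omega$ along which $w$ varies by $O(\omega)$, where $\omega=u+s^3$, and $z$ varies by $|z|$. By Lemma \ref{smooth}(iii), the remainder in the expansion of $g$ to first order in $w$ and second order in $z$ is $\lessapprox\omega^2/x+x^{-1/2}(\omega|z|+|z|^3)$. Since $R(y,z)-h(y)=O(s^3|z|+|z|^4)$, we obtain
\begin{equation}\label{taylor}
|\re g-d-q(y,z)+tx^3|\le x^{1/4}(u+x^4).
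\end{equation}

Apply this where $d=0$, and use Lemma \ref{smooth}(ii). With $\theta=c\,tx/\Delta^2\gtrsim\eps^7$ we get $q\ge8\theta|z|^2$ for $|z|\le x/2$. As $|A_2|\lessapprox1$, testing on $|z|=x^{3/2}$ gives $|A_1|\lessapprox x^{3/2}$. So the constant and linear parts of $q$ are smaller in modulus than $\theta|z|^2$ for $|z|\ge x/2$. By homogeneity of the quadratic part,
\begin{equation}\label{q}
q\ge6\theta|z|^2\ \text{ for all }z,\qquad|A_2|\lesssim1,\qquad|A_1|^2\lesssim q_0 .
\end{equation}
The estimates of Lemma \ref{apriori}(i) also hold for the measure $q_0\,dy$ on $|y|\le2s$.

\emph{Step 2: the new polynomial.} Put
\[
j=\lambda(x'-x)\frac{\zeta-x'}{\zeta+x},\qquad j^*=\bar\lambda(x'-x)\frac{\zeta+x'}{\zeta-x}.
\]
On the axis $j^*=\bar j$ and $|j|^2\lesssim x^{3+\beta}$. Define
\[
J=mA_1j+A_2(j,j)+j^*\!\cdot j,\qquad B=(m-1)A_1+2A_2(j,\cdot)+2j^* .
\]
By \eqref{q},
\begin{equation}\label{qq}
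q+(m^2-1)q_0+\re(J+Bz)=m^2q\Bigl(y,\frac{z+j}m\Bigr)\ge3\theta|z|^2-6\theta|j|^2 .
\end{equation}
Since $A_1(x)=4x\bar\lambda$, the residue of $B$ at $x$ vanishes. So $B$ is holomorphic on $\HH$, and $(A_1+B)(x')=4x'\bar\lambda$.

To localise the change, let $e=(1+\zeta/r)^{-K}$. Fix $K$ so large that $|eB|+|eJ|\le x^{10}$ for $|\zeta|\ge s$. By the maximum principle $|eB|\lessapprox x^{3/2}$ on $\HH$. Let $\chi$ and $\chi_1$ be dilates of a fixed smooth cutoff with values in $[0,1]$. We take them equal to $1$ on $|y|\le r$ and $|y|\le s$, and supported in $|y|<2r$ and $|y|<2s$, respectively. Put
\[
u_1=\chi\bigl((m^2-1)q_0+\re J\bigr)+\chi_1\bigl(6\theta|j|^2+|e-\chi|^2|B|^2/\theta\bigr).
\]
A convex combination of \eqref{q} and \eqref{qq} gives
\begin{equation}\label{pos}
q+u_1+\re(eBz)\ge2\theta|z|^2,\qquad|y|\le s .
\end{equation}
Define on $\Omega$
\[
\tilde f=g+\Sw[u_1](w)+(eB)(w)z+t(w+3x^3).
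\]

\emph{Step 3: positivity.} We have $|u_1|\lessapprox x^3$, and $|u_1^{(k)}|\lessapprox t^{-k}$ for every $k$, with the same exponent $C_0$. Interpolation at the scale $\eps t$ gives $|u_1'|\lessapprox x^2$ and $|u_1''|\lessapprox x$. Hence $|\Sw[u_1]'|\lessapprox x^2$ on $\HH$. For $w=u+iy$ it follows that
\[
\re\tilde f\ge\re g+u_1(y)+\re((eB)(w)z)+\tfrac12tu+3tx^3 .
\]
We check in three cases that this is positive.

If $|w|\ge s$, then $|eB|\le x^{10}$. Either $|y|\ge s/2$ and $u_1\ge0$, or $u\ge s/2$ and $tu/2\ge|u_1|$.

If $|w|\le s$, then $u\le d+2|z|^2+Cs^4$. If also $u\ge x^2$, Lemma \ref{smooth}(ii) gives $\re g\gtrsim\eps^7u$. This dominates $|u_1|+|eBz|\lessapprox x^3+x^{3/2}u^{1/2}$.

If $|w|\le s$ and $u\le x^2$, then $|(eB)(w)-(eB)(iy)|\lessapprox x^{-1/2}u$ and $|z|\lesssim x$. By \eqref{taylor} and \eqref{pos},
\[
\re\tilde f\ge d+2\theta|z|^2+2tx^3-2x^{1/4}(u+x^4)>0 .
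\]

\emph{Step 4: the cost.} We have $\nn_{x'}(\tilde f)=1+O(t)$. By Lemma \ref{apriori}(iii), and since $e(x')=1+O(\eps^2)$, we have $\tilde f_z(x',0)=4x'\bar\lambda+O(\eps x^{(3+\beta)/2})$. So $(\tilde f-i\im\tilde f(x',0))/\nn_{x'}(\tilde f)$ competes for $N(x',\lambda')$, with $\lambda'$ as in the statement. It remains to compute
\[
\ell_{x'}(\tilde f)=\ell_{x'}(g)+\frac1\pi\int\frac{u_1\,dy}{\Delta'^4}+O(t).
\]

By Lemma \ref{apriori}(ii), near $[x/2,2x]$ we have $A-\psi=g(\zeta,0)-\zeta+i\alpha\zeta^4+O(x^5)$ with $\alpha$ real. So in $\ell_x$ and $\ell_{x'}$ we may replace $g$ by $A-\psi$, with error $O(x^2)$. By \eqref{ell} and Lemma \ref{apriori}(i),
\begin{multline*}
I(x')+\ell_{x'}(g)-I(x)-\ell_x(g)\\
=-\frac1\pi\int\frac{\chi(m^2-1)q_0}{\Delta'^4}\,dy+O(t+x^2r^{\beta-2}).
\end{multline*}
The integral cancels the first term of $u_1$, and the error is $O(\eps x^\beta)$.

On $|y|\le2s$ we have $|e-\chi|\lesssim\min(\Delta/r,1)$ and $|B|^2\lesssim x^4q_0/\Delta^4+|j|^2$. Hence the term containing $\chi_1$ contributes at most a constant times
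\[
\eps x^\beta+\frac1{tx}\Bigl(x^4r^{\beta-2}+\frac{x^{3+\beta}}r\Bigr)\lesssim\eps x^\beta .
\]
There we also have $|J|\lesssim|j|q_0^{1/2}+|j|^2$. By the Cauchy--Schwarz inequality, replacing $\chi\re J$ by $\re(eJ)$ costs
\[
O(x^{1+\beta/2}s^{\beta/2}/r)=O(\eps^{1/2}x^\beta).
\]
Finally, $eJ/(\zeta^2-x'^2)^2$ has at most simple poles in $\HH$, at $x$ and $x'$. The residue theorem gives
\begin{align*}
\frac1\pi\int\frac{eJ\,dy}{\Delta'^4}&=|\lambda|^2\,\frac{x-x'}{x+x'}\Bigl(\frac{e(x)}x+\frac{e(x')}{x'}\Bigr)\\
&=|\lambda|^2\Bigl(\frac1{x'}-\frac1x\Bigr)+O(\eps^2x^\beta).
\end{align*}
Since $\eps^{1/2}=x^\sigma$, the lemma follows.
\end{proof}

\section{Examples}

In this section $(w,z)$ are the standard coordinates of $\C^2$, and $p=(1,0)$. We construct domains $\Omega_0$ with outer normal $(1,0)$ at $p$, and estimate
\[
F(\delta)=F_{\Omega_0}\bigl((1-\delta,\delta^2),(1,-2\delta)\bigr)
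\]
along the parabola $z=(1-w)^2$. If $\Omega$ is the image of $\Omega_0$ under the shear $(w,z)\mapsto(w,z-(1-w)^2)$, then $F(\delta)=F_\Omega(p-\delta\eta_p,\eta_p)$. The tangent line to the parabola at $w=1-\delta$ is the graph of $l_\delta(w)=2\delta(1-w)-\delta^2$. We put $T=1-|w|^2$, $T_0=2\delta-\delta^2$ and $y=\im w$.

\subsection{Proof of Theorem \ref{sharp}}
Let $\Psi(s)=s^2\Psi_1(s)$, where $\Psi_1$ is smooth, convex and nondecreasing on $[0,\infty)$, and positive for $s>0$. Assume $\Psi(1/4)>1$. Define $\Omega_0=\{\rho<0\}$ by
\[
\rho=|w|^2+X^2+\Psi(|z|^2)-1,\qquad X=\im(z\bar w).
\]
The term $X^2$ is in the spirit of Sibony's example of a stationary disc which is not extremal, see \cite{Pa}. The determinant of the complex Hessian of $\rho$ is at least $|w|^2(\frac12-2|z|^2)+\Psi'$. So $\rho$ is plurisubharmonic on $\{|z|<1/2\}$, and strictly so off the origin. Its radial derivative is positive off the origin. Thus $\Omega_0$ is a smooth bounded strictly pseudoconvex domain.

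Put $\pi_2=(1-w^2)/2$ and $\pi_4=6-8w+2w^2$. On the unit circle their real parts are $y^2$ and $|1-w|^4$, and in the disc they majorise these subharmonic functions. For $w=e^{-x}$ we have $\pi_2=x-x^2+O(x^3)$ and $\pi_4=4x+O(x^3)$.

Let $\phi$ be a polynomial of bounded degree with real coefficients $O(\delta)$. Write $\phi(e^{-x})=\sum\phi_kx^k$, and assume $\phi_0=O(\delta^5)$. Put $u=x+\phi(e^{-x})$. At a point with $x=\delta+O(\delta^2)$, the hyperbolic derivative of $we^{-\phi(w)}$ is
\begin{equation}\label{hd}
\frac{u'\sinh x}{\sinh u}=1+\phi_2\delta+2\phi_3\delta^2+O\bigl(\delta^4+(|\phi_1|+|\phi_2|)\delta^2\bigr).
\end{equation}

\emph{Lower bound.} Let $B$ be the cubic Taylor polynomial of $(1-w^{-2})/2$ at $w=1$. In the closed disc $B=iy\bar w+O(T+|1-w|^4)$. For $\alpha,\gamma\ge0$ put
\[
f=w\exp(2\delta zB-\alpha\pi_2-\gamma\pi_4).
\]
On $\Omega_0$ we have $\log|w|\le-T/2$ and $T>X^2+\Psi$. Therefore
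\begin{multline*}
\log|f|<-\bigl[(\tfrac12-C\delta)X^2+2\delta yX+\alpha y^2\bigr]\\
+(C\delta|z|-\gamma)|1-w|^4-\tfrac14\Psi(|z|^2).
\end{multline*}
The right side is nonpositive if
\[
\alpha=\frac{\delta^2}{1/2-C\delta},\qquad\gamma=\sup_{s\ge0}\bigl(C\delta s-\Psi(s^2)/64\bigr)=o(\delta).
\]
On the parabola $f=we^{-\phi}$, with $\phi_0=0$, $\phi_1=o(\delta)$, $\phi_2=-\alpha$ and $\phi_3=2\delta+o(\delta)$. So \eqref{hd} equals $1+2\delta^3+o(\delta^3)$, and
\[
F(\delta)\ge1/T_0+\delta^2+o(\delta^2).
\]

\emph{Upper bound.} Define $t>0$ by $\Psi(144t^2)=\delta^2$. Then $t\to0$ and $t\gtrsim\delta^{1/2}$. The graph of $g=t(1-w)^2+(1-t)l_\delta$ is tangent to the parabola at $w=1-\delta$. For $|w|\le1$ we have $|g|\le4t(|1-w|+\delta)$. So on this graph
\[
X=-y\bigl(tT+(1-t)T_0\bigr),\qquad\Psi(|g|^2)\le\tfrac1{10}\delta^2(|1-w|^4+\delta^4).
\]
For $|\zeta|\le1$ let $w=\zeta e^{-\phi(\zeta)}$, where
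\[
\phi=\tfrac12(1-t)T_0^2\,\pi_2+\delta^2(\pi_4+\delta^4).
\]
On $|\zeta|=1$ we have $|1-w|\le(1+O(\delta^2))|1-\zeta|+O(\delta^6)$, and
\begin{align*}
T&=(1+O(\delta^2))\bigl[(1-t)T_0^2(\im\zeta)^2+2\delta^2(|1-\zeta|^4+\delta^4)\bigr],\\
X^2&=(1+O(\delta))(1-t)^2T_0^2(\im\zeta)^2 .
\end{align*}
As $\delta=o(t)$, we get $\rho(w,g(w))<0$ on the circle, and hence in the disc. By \eqref{hd},
\[
F(\delta)\le1/T_0+(1-t)\delta^2+O(\delta^3).
\]

Since $1/T_0=\frac1{2\delta}+\frac14+\frac\delta8+\frac{\delta^2}{16}+O(\delta^3)$, the two bounds give $t\delta^2/2\le\mathcal R_F(\delta)=o(\delta^2)$. If $\Psi$ is flat enough at $0$, then $t\ge2\omega(\delta)$ for all small $\delta$. If $\Psi(s)=(5s)^k$ with $k\ge2$, then $t$ is a constant times $\delta^{1/k}$, which gives the polynomial examples.

For $n>2$, add variables $z'$ and replace $\Psi(|z|^2)$ by $\Psi(|z|^2+|z'|^2)+|z'|^2$. The new domain is strictly pseudoconvex and has $\Omega_0$ as a holomorphic retract. \qed

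\subsection{Proof of Theorem \ref{wall}}
Let $\mathbb B$ be the unit ball and $J=[-\frac12,0]$. For sequences $\delta_j\downarrow0$ and $0<\eps_j\le\delta_j$, $j\ge1$, put
\[
\Omega_0=\mathbb B\setminus\{(w,z):w\in J,\ |z-l_{\delta_j}(w)|\ge\eps_j\text{ for all }j\}.
\]
This is a domain with closure $\overline{\mathbb B}$, and it agrees with $\mathbb B$ near $p$. It contains the intersection of $\mathbb B$ with each line $z=l_{\delta_j}(w)$. So at $\delta=\delta_j$ its Kobayashi metric is that of the ball, namely $K(\delta)=1/T_0+O(\delta^2)$.

Let $\mathcal A_\delta$ be the family of holomorphic maps $(W,Z)$ from the unit disc to $\mathbb B$ which are tangent to the parabola at $\zeta=1-\delta$, with $W=1-\delta$ and $W'\ge1-c\delta^2$ there. Apply \eqref{cs} after a Cayley transform. If $c$ is a small constant, then $W$ is close to the identity on $|\zeta|\le9/10$. So the image of the disc contains a graph $z=g(w)$ over $|w|<3/4$.

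The closure of the image of any limit of discs from $\bigcup_{\delta\le\delta_j/2}\mathcal A_\delta$ contains a point $(1-\delta,\delta^2)$ with $0\le\delta\le\delta_j/2$. For $\delta=0$ this follows by passing to the limit in \eqref{cs}. No such point lies on $z=l_{\delta_j}(w)$, so $l_{\delta_j}$ is not a limit of the corresponding functions $g$. Likewise, $0$ is not a limit of functions $g$ coming from $\mathcal A_{\delta_j/2}$.

By normality and the identity theorem we can therefore make the following choices inductively. Given $\delta_j$, choose $\eps_j$ so that $\{w\in J:|g-l_{\delta_j}|<\eps_j\}$ has length at most $2^{-j}/8$ for all $g$ coming from $\bigcup_{\delta\le\delta_j/2}\mathcal A_\delta$. Then choose $\delta_{j+1}<\delta_j/2$ so that $\{w\in J:|g|<5\delta_{j+1}\}$ has length at most $1/8$ for all $g$ coming from $\mathcal A_{\delta_j/2}$.

For $k>j$ we have $|l_{\delta_k}|+\eps_k\le5\delta_{j+1}$ on $J$. So if $g$ comes from $\mathcal A_{\delta_j/2}$, the set of $w\in J$ with $(w,g(w))\in\Omega_0$ has length at most $1/4$. Hence no disc of $\mathcal A_{\delta_j/2}$ lies in $\Omega_0$, and $K(\delta)\ge1/T_0+c\delta/2$ at $\delta=\delta_j/2$. Thus $(K(\delta)-1/T_0)/\delta$ has no limit. \qed

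\end{document}
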